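# Large deviations for exclusion with non-reversible boundaries: a short proof by monotone feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landim, Mangi and Salvador proved a dynamical large deviation principle for the symmetric exclusion process in mild contact with general finite-range reservoirs. They assumed concave creation and annihilation rates and a $C^{2+\beta}$ initial profile. We give a short, self-contained proof that needs neither assumption. The lower bound does not approximate the target path by smooth paths. Instead, we tilt the dynamics by a density-dependent control whose boundary flux is monotone, and one $L^1$ estimate shows that the tilted system follows the target. The hydrodynamic limit and the compactness of level sets follow in a few lines.

## 1. Introduction

### 1.1 The model

Fix $T>0$ and an integer $l\ge1$. For $N>2l$, a configuration is $\eta\in\{0,1\}^{\{1,\dots,N-1\}}$. Write
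$$\eta^{[0]}=(\eta(1),\eta(2),\dots),\quad \eta^{[1]}=(\eta(N-1),\eta(N-2),\dots),\quad \tau_i\eta=(\eta(i),\eta(i+1),\dots).$$
A function $\psi$ on $\{0,1\}^m$ is applied to such a string through its first $m$ entries. Sums over $i$ run over the sites where the summand is defined. We write $\tilde\psi(a)$ for the mean of $\psi$ when its arguments are independent Bernoulli$(a)$ variables.

The *window* at $b\in\{0,1\}$ consists of the first $l$ entries of $\eta^{[b]}$. The Markov chain $(\eta_t)$, with generator $L_N$, has two kinds of moves:

- each pair $\eta(i),\eta(i+1)$ is exchanged at rate $N^2$;
- the window at $b$ changes from $\zeta$ to $\xi$ at rate $NR_b(\zeta,\xi)$, where $R_b\ge0$ is fixed.

Let $|\zeta|$ be the number of particles in $\zeta$. For $1\le|k|\le l$ put
$$R_{bk}(\zeta)=\sum_{\xi:\,|\xi|=|\zeta|+k}R_b(\zeta,\xi),\qquad c_{bk}=\tilde R_{bk},\qquad F_b=\sum_k k\,c_{bk}.$$
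Our only assumption is:

**(A)** For each $b$ there are $k_0>0>k_1$ with $c_{bk_0}(0)>0$ and $c_{bk_1}(1)>0$.

In words, an empty window can gain particles and a full window can lose them. This follows from the irreducibility in each window assumed in [LMS], because exchanges cannot alter an empty or a full window.

Let $\mathcal M$ be the compact space of nonnegative measures on $[0,1]$ of mass at most one, with the weak topology. Let $\mathbb D=D([0,T],\mathcal M)$ carry the Skorokhod topology. The empirical measure is
$$\pi^N_t=\frac1{N-1}\sum_i\eta_t(i)\,\delta_{i/N}.$$
We identify absolutely continuous measures with their densities. The symbol $\iint$ denotes integration over $\Omega=[0,T]\times[0,1]$, and $\langle\cdot,\cdot\rangle$ is the pairing in space.

### 1.2 The rate function and the results

Fix a measurable $\gamma:[0,1]\to[0,1]$, and put $\sigma(a)=a(1-a)$. Let $\mathcal X$ be the set of $u\in\mathbb D$ such that every $u_t$ is a density with values in $[0,1]$, $u_0=\gamma$, and $u\in L^2(0,T;H^1)$. The traces $u_t(b)$ of such a path exist for almost every $t$.

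The energy of a path of $[0,1]$-valued densities is
$$\mathcal E(u)=\sup_G\iint\Big(u\nabla G-\tfrac12\sigma(u)G^2\Big),$$
where $G\in C^{1,2}(\Omega)$ vanishes at $x=0,1$. By the Riesz representation theorem, finite energy implies $u\in L^2(0,T;H^1)$.

For $u\in\mathcal X$ and $H\in C^{1,2}(\Omega)$ define
$$\ell_u(H)=\langle u_T,H_T\rangle-\langle\gamma,H_0\rangle-\iint u\,\partial_tH+\iint\nabla u\,\nabla H,$$
$$J_H(u)=\ell_u(H)-\iint\sigma(u)(\nabla H)^2-\sum_{b,k}\int_0^Tc_{bk}(u_t(b))\big(e^{kH_t(b)}-1\big)\,dt.$$
Set $I(u)=\sup_HJ_H(u)$ if $u\in\mathcal X$ and $\mathcal E(u)<\infty$, and set $I=\infty$ elsewhere on $\mathbb D$.

This is the functional $I_{[0,T]}(\cdot|\gamma)$ of [LMS]. The arXiv version prints the term $\iint\nabla u\nabla H$ of $J_H$ with a minus sign. That is a misprint: the plus sign is needed for $I$ to vanish on their weak solutions.

**Theorem 1.** *Assume (A). Let $\mathbb P_N$ be the law of the chain started from deterministic configurations with $\pi_0^N\to\gamma$. Then for every closed $\mathcal F\subset\mathbb D$ and every open $\mathcal O\subset\mathbb D$,*
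$$\limsup_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal F)\le-\inf_{\mathcal F}I,\qquad \liminf_{N\to\infty}\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}I.$$
*The level sets of $I$ are compact.*

Given $j\in L^2(\Omega)$ and $q=(q_{bk})$ with $q_{bk}\in L^1(0,T)$, say that $u\in\mathcal X$ is *driven by* $(j,q)$ if, for all $t\in[0,T]$ and $G\in H^1$,
$$\langle u_t,G\rangle=\langle\gamma,G\rangle+\int_0^t\Big\{\langle j_s-\nabla u_s,\nabla G\rangle+\sum_{b,k}k\,q_{bk}(s)\,G(b)\Big\}ds.\tag{1}$$
A *weak solution* of
$$\partial_tu=\Delta u,\qquad\nabla u_t(0)=-F_0(u_t(0)),\qquad\nabla u_t(1)=F_1(u_t(1)),\qquad u_0=\gamma\tag{2}$$
is a path driven by $j=0$ and $q_{bk}(t)=c_{bk}(u_t(b))$. Up to choosing the weakly continuous version, this is the notion used in [LMS], as one sees from test functions $\chi(t)G(x)$.

**Theorem 2.** *Equation (2) has exactly one weak solution. For any initial laws with $\pi^N_0\to\gamma$ in probability, $\pi^N$ converges to it in probability, uniformly on $[0,T]$.*

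### 1.3 Previous work and what is new

Landim, Mangi and Salvador proved Theorem 2 [LMS, Theorem 2.2]. They proved Theorem 1 when every $c_{bk}$ is concave and $\gamma\in C^{2+\beta}$ [LMS, Theorem 2.6]. We know no other proof for this model.

Their argument follows the scheme of Kipnis, Olla and Varadhan [KOV], as adapted to one-site Robin reservoirs in [FGLN]. Its hardest part is the *$I$-density theorem*, which approximates a path of finite cost by smooth paths with converging costs. That takes four successive approximations and uses:

- the convexity and lower semicontinuity of $I$;
- a decomposition of $I$ into bulk and boundary parts, through weighted negative Sobolev spaces;
- Schauder theory, a maximum principle and an entropy estimate for (2);
- estimates for heat semigroups.

Bouley and Landim [BoL] simplified one of these approximation steps, for gradient exclusion with one-site reservoirs and a non-convex rate function. They retain the density theorem, the decomposition and the smooth initial profile.

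**The proof below uses neither a density theorem nor any item in this list.** It also needs no existence or uniqueness theorem for a tilted equation, and no minimax argument. The main new ingredient is the monotone boundary feedback of Lemma 5. Together with the stability estimate of Lemma 7, it treats every path of finite cost directly, including paths that touch $0$ or $1$.

The result is also stronger. Any measurable $\gamma$ is allowed, and concavity is dropped. Concavity is a real restriction: for $k\ge2$, the nonnegative polynomial $c_{bk}$ has a zero of order at least two at $1$, so it is concave only if it vanishes identically. The same holds for $k\le-2$, at $0$. Concavity therefore excludes every move that changes the particle number by more than one.

Several ideas are borrowed.

- Section 2 is a condensed form of classical estimates from [KOV] and [KL]. It is organized through relative entropy, as in [DE] and [M].
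- Writing the bulk control as $\sqrt{\sigma(u)}\,g$ and comparing solutions in $L^1$ comes from the skeleton-equation theory of Fehrman and Gess [FG]; see also [DFG].
- The test function in Lemma 7 is of Yamada–Watanabe type [YW].
- Bodineau and Lagouge [BL] assumed monotone reaction rates to obtain uniqueness. Here the rates are arbitrary, and monotonicity is built into the control.

We quote only textbook analysis and probability. No result on hydrodynamic limits is assumed.

## 2. Laws with entropy of order $N$, and the upper bound

Recall the entropy inequality, and its consequence for an event $U$:
$$\mathbb E_{\mathbb Q}X\le\operatorname{Ent}(\mathbb Q|\mathbb P)+\log\mathbb E_{\mathbb P}e^X,\qquad \mathbb Q(U)\log\frac1{\mathbb P(U)}\le\operatorname{Ent}(\mathbb Q|\mathbb P)+\log2.\tag{3}$$

In the next proposition $\mathbb P_N$ may have any initial law. Call a sequence of path laws $\mathbb Q_N$, indexed by infinitely many $N$, *admissible* if $h_N=N^{-1}\operatorname{Ent}(\mathbb Q_N|\mathbb P_N)$ is bounded and $\pi_0^N\to\gamma$ in $\mathbb Q_N$-probability.

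**Proposition 3.** *Every admissible sequence has a subsequence along which $h_N$ tends to a limit $h$, and the processes with laws $\mathbb Q_N$ can be realized on one probability space so that $\pi^N\to u$ almost surely in $\mathbb D$. Moreover:*

*(a) Almost surely, $u$ is a continuous path, $u\in\mathcal X$, and $\mathcal E(u)<\infty$.*

*(b) Let $\psi(t,x,\zeta)$, $\zeta\in\{0,1\}^m$, be bounded, measurable in $t$ and continuous in $x$. Then, in mean,*
$$\int_0^T\frac1N\sum_i\psi(t,\tfrac iN,\tau_i\eta_t)\,dt\to\iint\tilde\psi(t,x,u_t(x)),\qquad \int_0^T\psi(t,b,\eta_t^{[b]})\,dt\to\int_0^T\tilde\psi(t,b,u_t(b))\,dt.$$

*(c) $\mathbb E\,I(u)\le h$.*

**Proof.** *Step 1: tightness.* For $H\in C^{1,2}(\Omega)$ put
$$X^H_t=\frac1N\sum_iH_t(\tfrac iN)\eta_t(i)=\langle\pi^N_t,H_t\rangle+O(1/N),\qquad d_i=\eta(i)-\eta(i+1).$$
An exchange changes $NX^H$ by $d_i[H(\frac{i+1}N)-H(\frac iN)]$. A window move at $b$ that adds $k$ particles changes it by $kH(b)+O(1/N)$. Summation by parts gives
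$$N\sum_id_i\big[H(\tfrac{i+1}N)-H(\tfrac iN)\big]=Z^H+o(1),$$
where
$$Z^H=\langle\pi^N,\Delta H\rangle+\eta(1)\nabla H(0)-\eta(N-1)\nabla H(1).$$
By Taylor's formula, $\Gamma^H:=N^{-1}e^{-NX^H}L_Ne^{NX^H}$ therefore satisfies, uniformly in $t$ and $\eta$,
$$\Gamma^H=Z^H+\frac1{2N}\sum_id_i^2\,\nabla H(\tfrac iN)^2+\sum_{b,k}R_{bk}(\eta^{[b]})\big(e^{kH(b)}-1\big)+o(1).\tag{4}$$
Put
$$J^N_H(t)=X^H_t-X^H_0-\int_0^t\big(X_s^{\partial_sH}+\Gamma^H_s\big)\,ds.$$
As for any finite Markov chain, $\exp(NJ_H^N(t))$ is a $\mathbb P_N$-martingale of mean one.

Take $H=\pm\lambda G$, with $G\in C^2[0,1]$ and $\lambda>0$. By (4), $|\Gamma^H|\le C_\lambda$. Doob's inequality gives, for $\beta,\delta>0$,
$$\mathbb P_N\Big(\sup_{s\le t\le s+\delta}|X_t^G-X_s^G|\ge\beta\Big)\le2e^{-N(\lambda\beta-C_\lambda\delta)}.$$
Cover $[0,T]$ by intervals of length $\delta$ and apply (3). For small $\delta$,
$$\limsup_N\mathbb Q_N\Big(\sup_{|t-s|\le\delta}|X^G_t-X^G_s|>3\beta\Big)\le\frac{\sup_Nh_N}{\lambda\beta-C_\lambda\delta}.$$
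The right side tends to zero as $\delta\to0$ and then $\lambda\to\infty$. The space $\mathcal M$ is compact and is metrized by countably many such $G$. Hence the laws of $\pi^N$ are tight, and their limit points are carried by continuous paths.

Pass to a subsequence and use Skorokhod's representation theorem, noting that $\eta$ is a function of $\pi^N$. The convergence $\pi^N\to u$ is uniform in time because $u$ is continuous. We have $u_0=\gamma$, and each $u_t$ is a density with values in $[0,1]$ because $0\le\eta\le1$.

*Step 2: a Feynman–Kac bound.* Let $\nu$ be the uniform measure on configurations. Write $f^i$ for $f$ composed with the exchange at $(i,i+1)$, and put
$$\mathfrak D(f)=\tfrac12\sum_i\|f^i-f\|_\nu^2,$$
where $\|\cdot\|_\nu$ is the $L^2(\nu)$ norm. Each boundary generator is $N$ times a fixed matrix acting on a window. So $\nu[fL_Nf]\le-N^2\mathfrak D(f)+CN$ whenever $\|f\|_\nu=1$.

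Suppose that $K\ge0$ and that a bounded measurable $V_t(\eta)$ satisfies
$$\nu[V_tf^2]\le N\mathfrak D(f)+K\qquad\text{for all }t\text{ and all }\|f\|_\nu=1.\tag{5}$$
The function $v_t(\eta)=\mathbb E[\exp(N\int_t^TV_s(\eta_s)ds)\mid\eta_t=\eta]$, computed for the original chain, solves $-\partial_tv=(L_N+NV)v$ with $v_T=1$. Hence $-\frac d{dt}\log\|v_t\|_\nu\le(C+K)N$. Also $\max v_0\le2^{N}\|v_0\|_\nu$. If $V^1,\dots,V^p$ all satisfy (5), then (3) gives
$$\mathbb E_{\mathbb Q_N}\max_{r\le p}\int_0^TV^r_t(\eta_t)\,dt\le h_N+\log2+(C+K)T+\frac{\log p}N.\tag{6}$$

*Step 3: replacement.* Divide $[0,1]$ into $n$ equal intervals. A *block* $B$ is the set of sites $i$ with $i/N$ in one of them. Let $\bar\eta_B$ be the average of $\eta$ over $B$. For $\psi:\{0,1\}^m\to[-1,1]$ and distinct $i_1,\dots,i_m\in B$, put
$$W=\psi(\eta(i_1),\dots,\eta(i_m))-\tilde\psi(\bar\eta_B).$$
We claim that, for $\|f\|_\nu=1$,
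$$|\nu[Wf^2]|\le m^2/|B|+4m\sqrt{2|B|\,\mathfrak D(f)}.\tag{7}$$

Indeed, $\tilde\psi(\bar\eta_B)$ is exactly the average of $\psi(\eta(y_1),\dots,\eta(y_m))$ over $y\in B^m$. Tuples with a repeated entry contribute at most $m^2/|B|$.

Any other tuple is carried to $(i_1,\dots,i_m)$ by at most $m$ transpositions of $B$. Each transposition is a product of nearest-neighbour exchanges that uses every bond of $B$ at most twice. Let $f'$ be $f$ composed with the resulting permutation. Since $\nu$ is invariant under permutations, the contribution of this tuple is at most
$$\nu\big[|f'^2-f^2|\big]\le2\|f'-f\|_\nu\le4m\sum_{i:\,i,i+1\in B}\|f^i-f\|_\nu.$$
The Cauchy–Schwarz inequality now gives (7).

For fixed $n$ and large $N$, (7) shows that $\pm\sqrt n\,W$ satisfies (5) with $K=17m^2$. The same holds for time-dependent averages of such functions.

On the left sides in (b), replace $\psi$ by $\tilde\psi$ evaluated at the average of the relevant block. By (6), the mean absolute error has $\limsup_N$ at most $C_\psi/\sqrt n$. Here we discard the at most $mn$ sites $i$ for which $i,\dots,i+m-1$ do not lie in one block.

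As $N\to\infty$, the new expressions converge almost surely and boundedly to the right sides in (b), with $u_t$ replaced by its step function $u^{(n)}_t$ of interval averages. Since $u_t^{(n)}\to u_t$ in $L^1$, the first limit in (b) follows. The second follows once we know that $u_t\in H^1$ for almost every $t$, because then $u_t^{(n)}(b)\to u_t(b)$.

*Step 4: energy.* For $G$ as in the definition of $\mathcal E$, let
$$V^G_t=\sum_i\Big\{G_t(\tfrac iN)\,d_i-\frac1{4N}G_t(\tfrac iN)^2d_i^2\Big\}.$$
The exchange at $(i,i+1)$ reverses the sign of $d_i$, so
$$|\nu[d_if^2]|=\tfrac12\big|\nu[d_i(f+f^i)(f-f^i)]\big|\le\|d_if\|_\nu\|f-f^i\|_\nu.$$
By $xy\le x^2/(4N)+Ny^2$, the function $V^G/2$ satisfies (5) with $K=0$.

The Bernoulli mean of $d_i^2$ is $2\sigma$. Summation by parts and the first limit in (b) thus give
$$\int_0^TV^G_t\,dt\to\iint\big(u\nabla G-\tfrac12\sigma(u)G^2\big)$$
in mean. Apply (6) to the first $p$ terms of a dense sequence of functions $G$ that starts with $0$. Let $N\to\infty$ and then $p\to\infty$. Monotone convergence gives $\mathbb E\,\mathcal E(u)<\infty$. This proves (a) and completes (b).

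*Step 5: the cost.* By (b) and integration by parts,
$$\int_0^tZ^H_s\,ds\to-\int_0^t\langle\nabla u_s,\nabla H_s\rangle\,ds\quad\text{in mean}.\tag{8}$$
Together with (4) and (b), this gives $J^N_H(T)\to J_H(u)$ in mean. By (3) and the martingale property,
$$\mathbb E_{\mathbb Q_N}\max_{r\le p}J^N_{H_r}(T)\le h_N+\frac{\log p}N.$$
Take $(H_r)$ dense in $C^{1,2}(\Omega)$ with $H_1=0$. Letting $N\to\infty$ and then $p\to\infty$ proves (c). ∎

**Proof of the upper bound in Theorem 1.** Pass to a subsequence that attains the $\limsup$, which we may assume is finite. The conditioned laws $\mathbb Q_N=\mathbb P_N(\,\cdot\mid\pi^N\in\mathcal F)$ have $h_N=-N^{-1}\log\mathbb P_N(\pi^N\in\mathcal F)$, so they are admissible. The limit $u$ in Proposition 3 lies in the closed set $\mathcal F$. Hence $\inf_{\mathcal F}I\le\mathbb E\,I(u)\le h$. ∎

## 3. A stable equation for each path of finite cost

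This section is deterministic. Fix $\rho$ with $I(\rho)<\infty$. For $c\ge0$ put
$$\Psi(q,c)=\sup_{y\in\mathbb R}\{qy-c(e^y-1)\}.$$
This function is nonnegative and convex in $q$. It equals $q\log(q/c)-q+c$ for $q,c>0$, and $\Psi(0,c)=c$. It is infinite if $q<0$ or if $q>0=c$.

### 3.1 The controls of $\rho$

**Lemma 4.** *There are $g\in L^2(\Omega)$ and nonnegative $q_{bk}\in L^1(0,T)$ such that $\rho$ is driven by $(2\sqrt{\sigma(\rho)}\,g,\,q)$ and*
$$\iint g^2+\sum_{b,k}\int_0^T\Psi\big(q_{bk}(t),c_{bk}(\rho_t(b))\big)\,dt\le I(\rho).\tag{9}$$

**Proof.** Let $Y$ be the disjoint union of $\Omega$ and one copy of $[0,T]$ for each pair $(b,k)$, with Lebesgue measure. For $y=(y_*,(y_{bk}))\in L^\infty(Y)$, define the convex functional
$$\Lambda(y)=\iint\sigma(\rho)\,y_*^2+\sum_{b,k}\int_0^Tc_{bk}(\rho_t(b))\big(e^{y_{bk}(t)}-1\big)\,dt.$$
Embed $C^{1,2}(\Omega)$ in $L^\infty(Y)$ by the injective linear map $H\mapsto(\nabla H,(kH(\cdot,b))_{b,k})$. By the definition of $I$, we have $\ell_\rho\le I(\rho)+\Lambda$ on this subspace.

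By the Hahn–Banach theorem, a linear functional dominated on a subspace by a real-valued convex function has a linear extension dominated by the same function. Let $\ell$ be such an extension of $\ell_\rho$ to $L^\infty(Y)$.

If $y_n\to0$ boundedly and almost everywhere, then $\Lambda(\lambda y_n)\to0$ for every real $\lambda$. So $\limsup_n\lambda\,\ell(y_n)\le I(\rho)$ for all $\lambda$, which forces $\ell(y_n)\to0$. Therefore $\ell$ is integration against an absolutely continuous finite signed measure. Call its density $(j,(q_{bk}))\in L^1(Y)$.

In the inequality $\ell(y)-\Lambda(y)\le I(\rho)$, choose $y$ to maximize the integrand pointwise over $[-n,n]$. The maxima are nonnegative and increase with $n$. By monotone convergence,
$$\iint\frac{j^2}{4\sigma(\rho)}+\sum_{b,k}\int_0^T\Psi\big(q_{bk},c_{bk}(\rho_t(b))\big)\,dt\le I(\rho),$$
with the convention $0/0=0$. Thus $q\ge0$, $j=2\sqrt{\sigma(\rho)}\,g$ for some $g\in L^2$, and (9) holds.

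Finally, apply $\ell_\rho=\ell$ to $H=\chi(s)G(x)$ with $G$ smooth. The choice $\chi=1$ gives (1) at time $T$. For $t<T$, let $\chi$ decrease from $1$ to $0$ on $[t,t+\delta]$ and send $\delta\to0$. Right-continuity of $\rho$ gives (1) at time $t$. The identity extends to $G\in H^1$ by density. ∎

### 3.2 The monotone feedback

We now prescribe boundary jump rates $r_{bk}(t,a)$ for every possible boundary density $a$. They agree with $q_{bk}(t)$ when $a=\rho_t(b)$, and the net influx never increases with $a$.

Fix $b$ and $t$, and drop them from the notation. Let $\alpha=\rho_t(b)$ and $S=\sum_k|k|\,q_k$. With $k_0,k_1$ from (A), set
$$q^z_k=S\,\mathbf 1\{k=k_z\},\qquad z\in\{0,1\}.$$
Put $r_k(\alpha)=q_k$. For $a\ne\alpha$, let $z=0$ if $a<\alpha$ and $z=1$ if $a>\alpha$, and interpolate linearly:
$$a=\theta\alpha+(1-\theta)z,\qquad r_k(a)=\theta q_k+(1-\theta)q^z_k.\tag{10}$$
On the null set of times where the trace or the integrand in (9) is undefined or infinite, set $S=0$ and $r=0$.

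Then $r_{bk}(t,a)$ is jointly measurable and continuous in $a$, and $0\le r_{bk}\le S_b(t)$. Its running cost is
$$\kappa_{bk}(t,a)=\Psi\big(r_{bk}(t,a),c_{bk}(a)\big).$$

**Lemma 5.** *There is $D\in L^1(0,T)$ such that the following hold for almost every $t$, with $\alpha=\rho_t(b)$.*

*(i) $(a-\alpha)\sum_kk\,[r_{bk}(t,a)-q_{bk}(t)]\le0$ for all $a\in[0,1]$.*

*(ii) $\kappa_{bk}(t,a)\le D(t)$ for all $a\in[0,1]$, and $\limsup_{a\to\alpha}\kappa_{bk}(t,a)\le\kappa_{bk}(t,\alpha)$.*

**Proof.** The sum in (i) equals $(1-\theta)(k_zS-\sum_kkq_k)$. Since $|\sum_kkq_k|\le S$, it is nonnegative for $z=0$ and nonpositive for $z=1$.

For (ii), drop $k$ as well. The following inequality takes the place of concavity:
$$c(\theta\alpha+(1-\theta)z)\ge\theta^lc(\alpha)+(1-\theta)^lc(z).\tag{11}$$
To prove it, let each of the $l$ sites independently choose density $\alpha$ with probability $\theta$, and density $z$ otherwise. Since $R_{bk}\ge0$, we may keep only the two events in which all sites make the same choice.

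By (10), (11), the log-sum inequality and $q,q^z\le S$,
$$r\log\frac r{c(a)}\le\theta q\log\frac q{c(\alpha)}+(1-\theta)q^z\log\frac{q^z}{c(z)}+lS\big\{\theta|\log\theta|+(1-\theta)|\log(1-\theta)|\big\}.\tag{12}$$
Terms with a vanishing prefactor are read as zero.

The first term on the right is at most $\Psi(q,c(\alpha))+q$. If $q^z\ne0$, then $c(z)$ is one of the positive constants in (A). So the other two terms sum to at most $S\log^+S+CS$. These bounds are integrable in time by (9), because $q\log^+q\le\Psi(q,c(\alpha))+Cq$ for each $k$. This gives $D$.

As $a\to\alpha$ we have $\theta\to1$, so the right side of (12) tends to $q\log(q/c(\alpha))$. Also $r\to q$ and $c(a)\to c(\alpha)$. This proves the last assertion. ∎

### 3.3 Stability

We need a chain rule, and the elementary trace inequality
$$w(b)^2\le\|w\|_2^2+2\|w\|_2\|\nabla w\|_2,\qquad w\in H^1.\tag{13}$$

**Lemma 6.** *Let $u,u'\in\mathcal X$ be driven by $(j,q)$ and $(j',q')$, and let $w=u'-u$. If $\phi$ is smooth and $\phi(0)=0$, then for every $t$,*
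$$\int_0^1\phi(w_t)\,dx=\int_0^t\Big\{\big\langle j'-j-\nabla w,\ \phi''(w)\nabla w\big\rangle+\sum_{b,k}k\,(q'_{bk}-q_{bk})\,\phi'(w_s(b))\Big\}ds.$$

**Proof.** Let $\Pi_n$ be the Fejér operator for cosine series, which multiplies $\cos(\pi px)$ by $(1-p/n)^+$. It has finite rank and is self-adjoint on $L^2$. It increases neither $\|\cdot\|_\infty$ nor $\|\nabla\cdot\|_2$, and it tends strongly to the identity in $L^2$ and in $H^1$.

By (1), $s\mapsto\Pi_nw_s$ is an absolutely continuous curve in a finite-dimensional space, starting at $0$. With $G^n_s=\Pi_n\phi'(\Pi_nw_s)$, the ordinary chain rule gives
$$\int_0^1\phi(\Pi_nw_t)\,dx=\int_0^t\Big\{\langle j'-j-\nabla w,\nabla G^n_s\rangle+\sum_{b,k}k\,(q'_{bk}-q_{bk})\,G^n_s(b)\Big\}ds.$$
For almost every $s$, $G^n_s\to\phi'(w_s)$ in $H^1$, and hence uniformly. Since $|w|\le1$, we have $\|G_s^n\|_\infty\le C$ and $\|\nabla G^n_s\|_2\le C\|\nabla w_s\|_2$. Dominated convergence finishes the proof. ∎

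Call $u\in\mathcal X$ an *$\varepsilon$-solution* if it is driven by some $(j',q')$ with
$$\big\|j'-2\sqrt{\sigma(u)}\,g\big\|_{L^2(\Omega)}\le\varepsilon,\qquad\sum_{b,k}\int_0^T\big|q'_{bk}(t)-r_{bk}(t,u_t(b))\big|\,dt\le\varepsilon.\tag{14}$$
Define
$$\mathcal K(u)=\iint g^2+\sum_{b,k}\int_0^T\kappa_{bk}(t,u_t(b))\,dt.$$
By (9), $\mathcal K(\rho)\le I(\rho)$.

**Lemma 7.** *Let $\mathcal O\ni\rho$ be open and let $\beta>0$. For all small $\varepsilon>0$, every $\varepsilon$-solution $u$ lies in $\mathcal O$ and satisfies $\mathcal K(u)\le I(\rho)+\beta$.*

**Proof.** Let $\varepsilon<1$, $w=u-\rho$ and $j=2\sqrt{\sigma(\rho)}\,g$. Apply Lemma 6 with the even convex function defined by
$$\phi(0)=\phi'(0)=0,\qquad\phi''(w)=(w^2+\varepsilon^2)^{-1/2}.$$
On $[-1,1]$ we have $\frac12\le\phi''\le1/\varepsilon$, $|w|\phi''(w)\le1$ and $|\phi'|\le1/\varepsilon$.

For the bulk term, use $(j'-j-\nabla w)\nabla w\le\frac12(j'-j)^2-\frac12(\nabla w)^2$. Since $\big(\sqrt{\sigma(u)}-\sqrt{\sigma(\rho)}\big)^2\le|w|$,
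$$\tfrac12\iint\phi''(w)(j'-j)^2\le\iint\phi''(w)\Big\{\big(j'-2\sqrt{\sigma(u)}\,g\big)^2+4|w|g^2\Big\}\le\varepsilon+4\iint g^2.$$

For the boundary term, write $q'-q=(q'-r)+(r-q)$, with $r$ evaluated at $u_t(b)$. The first part contributes at most $l$, by (14). The second contributes at most $0$, by Lemma 5(i), because $\phi'(w)$ has the sign of $w$.

Thus, for every $t$,
$$\int_0^1\phi(w_t)\,dx+\frac14\int_0^t\|\nabla w_s\|_2^2\,ds\le C_g:=1+l+4\iint g^2.\tag{15}$$
Convexity gives $\phi(w)\ge(|w|-\sqrt\varepsilon)\,\phi'(\sqrt\varepsilon)$, and $\phi'(\sqrt\varepsilon)=\operatorname{arsinh}(\varepsilon^{-1/2})\ge\frac12\log(1/\varepsilon)$. Therefore
$$\sup_{t\le T}\|u_t-\rho_t\|_1\le\sqrt\varepsilon+\frac{2C_g}{\log(1/\varepsilon)}.\tag{16}$$
In particular, $u\in\mathcal O$ when $\varepsilon$ is small.

Suppose the cost bound fails. Then there are $\varepsilon_n$-solutions $u^n$, with $\varepsilon_n\to0$, such that $\mathcal K(u^n)>I(\rho)+\beta$. By (13), (15), (16) and $\|w\|_2^2\le\|w\|_1$, the traces $u^n_t(b)$ tend to $\rho_t(b)$ in $L^2(0,T)$. Along a subsequence they converge almost everywhere. Lemma 5(ii) and the reverse Fatou lemma then give $\limsup\mathcal K(u^n)\le\mathcal K(\rho)\le I(\rho)$, a contradiction. ∎

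## 4. The lower bound

Keep $\rho$, $g$ and $r$ as above. The particle system will implement the feedback by reading the density from a fixed number $m$ of nearby sites.

This brings in the Bernstein operator: $\mathsf Bf(a)$ is the mean of $f$ at the average of $m$ independent Bernoulli$(a)$ variables. We have $\|\mathsf Bf\|_\infty\le\|f\|_\infty$. For continuous $f$, $\mathsf Bf\to f$ uniformly as $m\to\infty$. Below, $\mathsf B$ always acts on the density variable. Put $\Phi(z)=z\log z-z+1$.

**Lemma 8.** *Let $\varepsilon>0$. There are an integer $m$, a continuous function $A(t,x,a)$, and bounded functions $M_{bk}(t,a)\ge0$, measurable in $t$ and continuous in $a$, with the following properties. For every $u\in\mathcal X$, the pair*
$$j'=2\sigma(u)\,\mathsf BA(t,x,u),\qquad q'_{bk}=c_{bk}(u_t(b))\,\mathsf BM_{bk}(t,u_t(b))\tag{17}$$
*satisfies (14), and*
$$\mathcal C(u):=\iint\sigma(u)\,\mathsf B[A^2](t,x,u)+\sum_{b,k}\int_0^Tc_{bk}(u_t(b))\,\mathsf B[\Phi(M_{bk})](t,u_t(b))\,dt\le\mathcal K(u)+\varepsilon.$$

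**Proof.** It suffices to obtain these bounds with $\mathsf B$ replaced by the identity and $\varepsilon$ by $\varepsilon/2$. Indeed, for $f$ equal to $A$, $A^2$, $M_{bk}$ or $\Phi(M_{bk})$, the quantity $\sup_a|\mathsf Bf-f|$ is bounded and tends to zero pointwise as $m\to\infty$. By dominated convergence, a single large $m$ then works for all $u$.

Take continuous $g_n\to g$ in $L^2(\Omega)$, and set
$$A=\frac{g_n(t,x)}{\sqrt{\sigma(a)+1/n}},\qquad M_{bk}=\mathbf 1\{S_b(t)\le n\}\,\frac{r_{bk}(t,a)}{c_{bk}(a)+1/n}.$$
In the bulk we have, for every $a$,
$$|\sigma A-\sqrt\sigma\,g|\le|g_n-g|+n^{-1/2}|g|,\qquad\sigma A^2\le g_n^2.$$

At the boundary, drop the indices. Then $cM=\lambda r$, where $\lambda=\mathbf 1\{S\le n\}\,c/(c+1/n)$. By Lemma 5(ii), for almost every $t$ we have $r=0$ wherever $c=0$. So $cM$ increases to $r$ as $n\to\infty$, and the convergence is uniform in $a$ by Dini's theorem. Since $r\le S\in L^1$,
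$$\int_0^T\sup_a|cM-r|\,dt\to0.$$
Finally, by convexity of $\Psi(\cdot,c)$,
$$c\,\Phi(M)=\Psi(\lambda r,c)\le\kappa+(1-\lambda)c\le\kappa+\frac1n+C\,\mathbf 1\{S>n\}.$$
All three bounds therefore hold, uniformly in $u$, when $n$ is large. ∎

**Proof of the lower bound in Theorem 1.** Let $\rho\in\mathcal O$ have $I(\rho)<\infty$, and let $\beta>0$. Choose $\varepsilon\le\beta$ as in Lemma 7, and then $m$, $A$, $M$ as in Lemma 8.

Let $a_i$ be the average of $\eta(i+2),\dots,\eta(i+m+1)$. Let $a^{[b]}$ be the average of entries $l+1,\dots,l+m$ of $\eta^{[b]}$. For large $N$, let $\mathbb Q_N$ be the law of the chain with the same initial configuration and the following changes of rates:

- the rate of the exchange at $(i,i+1)$ is multiplied by $1+N^{-1}d_i\,A(t,\frac iN,a_i)$, whenever $a_i$ is defined;
- the rate of each window move at $b$ that adds $k\ne0$ particles is multiplied by $M_{bk}(t,a^{[b]})$.

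*Entropy.* By Girsanov's formula for finite chains, changing rates $\omega$ to $\omega z$ gives relative entropy at most $\mathbb E_{\mathbb Q_N}\int_0^T\sum\omega\,\Phi(z)\,dt$, where the sum is over moves. (If two moves have the same outcome, use the convexity of $\Phi$.) Since $\Phi(1+x)=x^2/2+O(|x|^3)$,
$$h_N\le\mathbb E_{\mathbb Q_N}\int_0^T\Big\{\frac1{2N}\sum_id_i^2A(t,\tfrac iN,a_i)^2+\sum_{b,k}R_{bk}(\eta_t^{[b]})\,\Phi\big(M_{bk}(t,a^{[b]})\big)\Big\}dt+O(1/N).$$
So $(\mathbb Q_N)$ is admissible.

Consider any subsequence as in Proposition 3, with limits $u$ and $h$. In each product above, the two factors depend on disjoint sets of sites, so the Bernoulli mean factorizes. Proposition 3(b) gives $h\le\mathbb E\,\mathcal C(u)$.

*The limit equation.* For $G\in C^2[0,1]$, Dynkin's formula shows that
$$X^G_t-X^G_0-\int_0^t\Big\{Z^G_s+\frac1N\sum_id_i^2A(s,\tfrac iN,a_i)\nabla G(\tfrac iN)+\sum_{b,k}kR_{bk}(\eta_s^{[b]})M_{bk}(s,a^{[b]})G(b)\Big\}ds$$
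is a $\mathbb Q_N$-martingale plus a uniform $o(1)$. Exchanges occur at total rate $O(N^3)$ and change $X^G$ by $O(N^{-2})$. Window moves occur at rate $O(N)$ and change it by $O(N^{-1})$. So the martingale has variance $O(1/N)$.

By Proposition 3(b) and (8), $u$ satisfies (1) with the pair (17), almost surely for each $t$ and $G$. By continuity and separability, this holds almost surely for all $t$ and all $G\in H^1$ at once. Thus $u$ is almost surely an $\varepsilon$-solution.

*Conclusion.* Lemmas 7 and 8 give $u\in\mathcal O$ almost surely and $h\le I(\rho)+2\beta$. Every subsequence has a further subsequence of this kind, and $\mathcal O$ is open. Hence
$$\mathbb Q_N(\pi^N\in\mathcal O)\to1,\qquad\limsup_Nh_N\le I(\rho)+2\beta.$$
The second inequality in (3) now yields
$$\liminf_N\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-I(\rho)-2\beta.$$
Let $\beta\to0$ and optimize over $\rho\in\mathcal O$. ∎

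## 5. Level sets and the hydrodynamic limit

**Compactness of the level sets.** Suppose that $I(\rho^n)\le K$ for all $n$, and fix a metric on $\mathbb D$. By the lower bound, there are $N_1<N_2<\cdots$ with
$$\mathbb P_{N_n}\big(\operatorname{dist}(\pi^{N_n},\rho^n)<1/n\big)\ge e^{-N_n(K+1/n)}.$$
The laws conditioned on these events are admissible. Along the subsequence given by Proposition 3, $\pi^{N_n}\to u$ almost surely, and hence $\rho^n\to u$. So $u$ is deterministic, and $I(u)\le h\le K$. This completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** Let $w$ be the difference of two weak solutions. The polynomials $F_b$ are Lipschitz on $[0,1]$. Lemma 6 with $\phi(w)=w^2/2$, followed by (13), gives
$$\tfrac12\|w_t\|_2^2+\int_0^t\|\nabla w_s\|_2^2\,ds\le C\sum_b\int_0^tw_s(b)^2\,ds\le\int_0^t\big(\|\nabla w_s\|_2^2+C'\|w_s\|_2^2\big)\,ds.$$
By Gronwall's lemma, $w=0$.

Now apply Proposition 3 with $\mathbb Q_N=\mathbb P_N$. Every subsequential limit has $I(u)=0$ almost surely. In Lemma 4, this forces $g=0$ and $q_{bk}(t)=c_{bk}(u_t(b))$, so $u$ is a weak solution. This proves existence. Uniqueness gives convergence of the whole sequence in probability. The convergence is uniform in time because the limit is continuous. ∎

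## References

[BL] T. Bodineau and M. Lagouge, *Large deviations of the empirical currents for a boundary driven reaction diffusion model*, Ann. Appl. Probab. 22 (2012); arXiv:1009.0428.

[BoL] A. Bouley and C. Landim, *Dynamical large deviations for boundary driven gradient symmetric exclusion processes in mild contact with reservoirs*, arXiv:2402.05816.

[DE] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

[DFG] N. Dirr, B. Fehrman and B. Gess, *Conservative stochastic PDE and fluctuations of the symmetric simple exclusion process*, arXiv:2012.02126.

[FG] B. Fehrman and B. Gess, *Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift*, Invent. Math. 234 (2023); arXiv:1910.11860.

[FGLN] T. Franco, P. Gonçalves, C. Landim and A. Neumann, *Dynamical large deviations for the boundary driven symmetric exclusion process with Robin boundary conditions*, ALEA Lat. Am. J. Probab. Math. Stat.; arXiv:2203.14417.

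[KL] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[KOV] C. Kipnis, S. Olla and S. R. S. Varadhan, *Hydrodynamics and large deviation for simple exclusion processes*, Comm. Pure Appl. Math. 42 (1989).

[LMS] C. Landim, J. P. Mangi and B. Salvador, *Exclusion processes with non-reversible boundary: hydrodynamics and large deviations*, J. Stat. Phys. 192 (2025), article 157; arXiv:2411.17653. Statements are quoted from the arXiv version.

[M] M. Mariani, *A Γ-convergence approach to large deviations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).

[YW] T. Yamada and S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, J. Math. Kyoto Univ. 11 (1971).
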